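\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gp}{\mathcal{G}^{+}}
\newcommand{\Ls}{\mathcal{L}^{*}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\gz}{\mathring{g}}
\newcommand{\hz}{\mathring{h}}
\newcommand{\piz}{\mathring{\pi}}
\newcommand{\Rz}{\mathring{R}}
\newcommand{\n}{\nabla}
\newcommand{\Ph}{\mathbf{\Phi}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[The manifold of AH initial data: a short proof]
{A short proof of the Hilbert manifold structure for asymptotically
hyperbolic initial data}
\author{Claude}
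\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delay and Fougeirol proved that the level sets of the constraint operator
are Hilbert submanifolds of the space of asymptotically hyperbolic initial
data of class $H^2\times H^1$. We derive this theorem from the Lax--Milgram
lemma, a count of dimensions and Gronwall's inequality. The argument also
extends the range of weights from $]-2,-1[$ to $]-2,0]$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Bartnik}, R.~Bartnik showed that the asymptotically flat solutions
of the constraint equations, in dimension three and with curvature only in
$L^2$, form a Hilbert manifold (see \cite{Delay} for compact manifolds and
\cite{CD} for more regular data). E.~Delay and J.~Fougeirol \cite{DF} obtained
the asymptotically hyperbolic counterpart, for weights
$\delta\in\,]-2,-1[$. Theirs is the only proof we know at this regularity. It
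rests on weighted Poincar\'e and Korn inequalities with boundary terms for
three auxiliary operators, on Bartnik's regularity and unique continuation
results for weak solutions of the adjoint equation, on Mazzeo's unique
continuation at infinity, and on the Fredholm theorems of
\cite{Andersson,Lee}.

Here we prove their theorem, for all $\delta\in\,]-2,0]$, without these tools
(Theorem \ref{main}). The point is to show that the linearized constraint
operator is onto. We restrict it to variations on which it becomes a
determined operator $F$ whose principal part is the Laplacian of the
\emph{smooth background} metric. Both $F$ and its formal adjoint have index
zero. Comparing their kernels shows at one stroke that an element of the
cokernel, a priori neither regular nor bounded, is of class $H^2$ and decays
fast. A pointwise inequality then shows that a non-zero solution of the
adjoint equation cannot decay that fast. The rough coefficients only enter
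through compact perturbations and through a term which is integrable along
almost every ray.

Several ideas are borrowed. Obtaining a closed range from variations of
conformal type is the method of \cite{Bartnik,CS,DF}. For data of class
$C^{2,\alpha}$, the cokernel has been studied through its decay and its
behaviour along rays by Dahl and Sakovich \cite{DS} and, for the scalar
curvature, by Huang, Jang and Martin \cite{HJM}. We follow the same general
plan, with a curvature which is no longer bounded. The shifted momentum
$\varpi$ below is that of \cite{DS}, and the trace reversal of the metric
variation is usual in gluing constructions (see \cite{Martinian} for
instance). Uniqueness for first order systems with integrable coefficients
was proved by Lankeit, Neff and Pauly \cite{LNP}, and Lemma \ref{vanish} is a
variant of it at infinity. Finally, deducing regularity from the value of an
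index is a classical device of Fredholm theory. Our contribution is to choose
$F$, and to combine these elements, in such a way that no elliptic theory
with rough coefficients is needed.

\section{Notations and conventions}

\subsection{The background manifold}
Let $\overline\m$ be a smooth compact connected manifold of dimension $3$,
with interior $\m$ and non-empty boundary $\partial_\infty\m$, and let $\rho$
be a defining function of the boundary. We fix on $\m$ a smooth
asymptotically hyperbolic metric $\gz=\rho^{-2}\hz$. This means that $\hz$ is
a Riemannian metric on $\overline\m$, smooth or polyhomogeneous at the
boundary, with $|d\rho|_{\hz}=1$ on $\partial_\infty\m$.

Unless another metric is indicated, the connection $\n$, the Laplacian
$\Delta=\n^i\n_i$, the measure $d\mu$, norms, traces and the raising of
indices \emph{all refer to $\gz$}. Tensor densities are identified with
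tensors by means of $d\mu$. We write $C_0$ for the continuous tensor fields
whose norm tends to zero at infinity, and $o(1)$ for any of them.

Set $r=-\ln\rho$. The metric $\gz$ is complete with bounded geometry, and the
formulas for a conformal change of metric give
\begin{gather}
|dr|=1+o(1),\qquad \n^2r=\gz-dr\otimes dr+o(1),\qquad \Delta r=2+o(1),
\label{r}\\
\Rz_{ijkl}=\gz_{il}\gz_{jk}-\gz_{ik}\gz_{jl}+o(1),\qquad
\Rz_{ij}=-2\gz_{ij}+o(1),\label{curv}
\end{gather}
where $\Rz_{ijkl}$ and $\Rz_{ij}$ are the Riemann and Ricci tensors of $\gz$.
Choose near $\partial_\infty\m$ a smooth vector field $Z$ with $Z\rho=1$,
equal on the boundary to the $\hz$-gradient of $\rho$. For $r_0$ large, its
flow identifies $\{r\geq r_0\}$ with $[r_0,\infty[\,\times\partial_\infty\m$.
In these coordinates $(r,\theta)$ we have $\partial_r=-\rho Z$, hence
\begin{equation}\label{collar}
|\partial_r|=1+o(1),\qquad
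c^{-1}e^{2r}dr\,d\theta\leq d\mu\leq c\,e^{2r}dr\,d\theta,
\end{equation}
where $d\theta$ is a smooth positive measure on $\partial_\infty\m$. The
letter $c$ denotes various positive constants.

\subsection{Weighted Sobolev spaces}
Let $H^k$, $k=0,1,2$, be the usual $L^2$ Sobolev spaces of tensor fields on
$(\m,\gz)$. We use three standard facts, which follow from their Euclidean
versions by bounded geometry (see \cite[Chapters 3 and 4]{Lee}):
\begin{itemize}
\item $C^\infty_c$ is dense in $H^k$;
\item the inclusions $H^1\subset L^4$ and $H^2\subset C_0$ are continuous;
\item if $u\in H^1$ and $\Delta u\in L^2$, then $u\in H^2$.
\end{itemize}
For $s\in\R$ we set $H^k_s=\{u:\rho^su\in H^k\}$ and $L^2_s=H^0_s$. By
\eqref{r}, $H^k_s$ is the space $W^{k,2}_s$ of \cite{DF}. Smaller weights mean
faster decay: $H^k_s\subset H^k_t$ if $s\leq t$. The pairing
$\int\langle u,v\rangle\,d\mu$ identifies the dual of $L^2_s$ with
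$L^2_{-s}$, and the word \emph{orthogonal} always refers to this pairing. By
the two inclusions above and H\"older's inequality, the product
\begin{equation}\label{prod}
H^j_s\times H^k_t\longrightarrow H^{j+k-2}_{s+t},
\qquad j,k\leq2\leq j+k,
\end{equation}
is continuous.

\section{Preliminary analysis}

From now on, the letter $a$ stands for any tensor field in $H^1$ and the
letter $b$ for any tensor field in $L^2+C_0$. They may change from one
occurrence to the next, and $a\cdot u$, $b\cdot u$ denote their action on $u$
by contraction. Note that $a$, $\n a$ and $a\cdot a$ are all of type $b$.

\begin{lemma}\label{compact}
For every $s\in\R$, an operator $u\mapsto a\cdot\n u+b\cdot u$ is compact from
$H^2_s$ to $L^2_s$. Its formal adjoint has the same form.
\end{lemma}

\begin{proof}
Write $b=b'+b''$ with $b'\in L^2$ and $b''\in C_0$. By \eqref{prod}, the
operator norm is at most $c(\|a\|_{H^1}+\|b'\|_{L^2}+\sup|b''|)$. The operator
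is therefore a norm limit of operators with coefficients in $C_c^\infty$, and
these are compact by Rellich's theorem. The last assertion holds because
$\n a$ is of type $b$.
\end{proof}

The next lemma is a special case of results of \cite{Andersson,Lee}. It has a
direct proof.

\begin{lemma}\label{model}
Let $P$ be $-\Delta+3$ acting on functions, or $-\Delta+2$ acting on
$1$-forms. If $|s|<2$, then $P:H^2_s\to L^2_s$ is the sum of an isomorphism
and a compact operator.
\end{lemma}

\begin{proof}
Let $V=|dr|^2-\Delta r$ in the first case, and let $V$ be the Ricci
endomorphism of $\gz$ in the second. In both cases $P=-\Delta+V+4+o(1)$, by
\eqref{r} and \eqref{curv}. Moreover
\[
Q(u):=\int\big(|\n u|^2+\langle Vu,u\rangle\big)\,d\mu\geq0
\qquad\text{for all }u\in H^1.
\]
Indeed, integration by parts gives $Q(u)=\int|du+u\,dr|^2d\mu$ for functions,
and Bochner's formula gives $Q(u)=\int(|du|^2+|\dv u|^2)\,d\mu$ for $1$-forms.

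We have to study $e^{-sr}Pe^{sr}:H^2\to L^2$. Up to a potential $o(1)$, which
is compact by Lemma \ref{compact}, this operator is
\[
P_s=-\Delta+V+(4-s^2)-s\,(2\n_{\n r}+\Delta r).
\]
The last term is skew-symmetric, so the quadratic form of $P_s$ on $H^1$ is
$Q(u)+(4-s^2)\|u\|^2_{L^2}$. It controls $\|u\|^2_{L^2}$, and then
$\|u\|_{H^1}^2$ since $V$ is bounded. By the Lax--Milgram lemma, for each
$f\in L^2$ the equation $P_su=f$ has a unique solution $u\in H^1$. This
solution has $\Delta u\in L^2$, hence $u\in H^2$. Thus $P_s$ is an
isomorphism.
\end{proof}

\section{The constraint operator $\Ph$}

We fix $\tau\in\R$ and $\delta\leq0$, and we assume that the scalar curvature
of $\gz$ satisfies
\begin{equation}\label{hyp}
R(\gz)+6\in L^2_\delta .
\end{equation}
In \cite{DF}, the whole remainder in \eqref{curv} is assumed to lie in
$L^2_\delta$, which implies \eqref{hyp}. The background second fundamental
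form is $\tau\gz$, its conjugate momentum is $\piz=-2\tau\gz^{-1}$, and the
cosmological constant is $\Lambda=3(\tau^2-1)$. All $2$-tensors being
symmetric, the phase space and the target space are
\begin{gather*}
\F=\Gp\times(\piz+H^1_\delta),\qquad\text{where }
\Gp=\{g\in\gz+H^2_\delta:\ g>0\},\\
\Ls=L^2_\delta(\R\oplus T^*\m).
\end{gather*}
Since $H^2_\delta\subset C_0$, every $g\in\Gp$ is uniformly equivalent to
$\gz$, and $\F$ is open in an affine Hilbert space. With
$\sqrt g=(\det g/\det\gz)^{1/2}$, the constraint operator
$\Ph=(\Ph_0,\Ph_i)$ is
\begin{align*}
\Ph_0(g,\pi)&=(R(g)-2\Lambda)\sqrt g
 -\big(|\pi|_g^2-\tfrac12(\tr_g\pi)^2\big)/\sqrt g,\\
\Ph_i(g,\pi)&=2g_{ij}\n^g_k\pi^{jk},
\end{align*}
where the connection $\n^g$ of $g$ acts on $\pi$ as on a density.

The shifted momentum $\varpi=\pi+2\tau\sqrt g\,g^{-1}$ vanishes on the
background. In terms of it,
\begin{align*}
\Ph_0&=(R(g)+6)\sqrt g-2\tau g_{ij}\varpi^{ij}
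 -\big(|\varpi|_g^2-\tfrac12(\tr_g\varpi)^2\big)/\sqrt g,\\
\Ph_i&=2g_{ij}\n^g_k\varpi^{jk}
 =2g_{ij}\big(\n_k\varpi^{jk}+A^j_{kl}\varpi^{kl}\big),
\end{align*}
where $A^k_{ij}=\frac12g^{kl}(\n_ig_{jl}+\n_jg_{il}-\n_lg_{ij})$ is the
difference of the two connections. Recall also that
\[
R(g)=g^{jk}\big(\Rz_{jk}+\n_iA^i_{jk}-\n_jA^i_{ik}
+A^l_{jk}A^i_{il}-A^i_{jl}A^l_{ki}\big).
\]
We call \emph{metric coefficient} any tensor $\gamma(g)$ built from
$\gz^{\pm1}$, $g^{\pm1}$ and $(\sqrt g)^{\pm1}$ by products, contractions and
linear combinations, and we denote by $*$ any product whose coefficients are
of this kind. Setting $G^{ijkl}=\sqrt g\,(g^{ik}g^{jl}-g^{ij}g^{kl})$, we
obtain
\begin{align}
\Ph_0&=G^{ijkl}\n_i\n_jg_{kl}+\sqrt g\,(g^{ij}\Rz_{ij}+6)
-2\tau g_{ij}\varpi^{ij}+\n g*\n g+\varpi*\varpi,\label{phi0}\\
\Ph_i&=2g_{ij}\n_k\varpi^{jk}+\n g*\varpi.\label{phii}
\end{align}

\begin{proposition}\label{smooth}
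For each metric coefficient $\gamma$, the map
$g\mapsto\gamma(g)-\gamma(\gz)$ is smooth from $\Gp$ to $H^2_\delta$. The map
$(g,\pi)\mapsto(g,\varpi)$ is a diffeomorphism from $\F$ onto
$\Gp\times H^1_\delta$, and $\Ph:\F\to\Ls$ is smooth.
\end{proposition}

\begin{proof}
By \eqref{prod} and $\delta\leq0$, the functions in $\R\oplus H^2_\delta$ form
a Banach algebra. The function $J=\det g/\det\gz\in1+H^2_\delta$ depends
polynomially on $g$ and lies between two positive constants. For $t\in\R$,
the chain rule gives $J^t\in1+H^2_\delta$, and the binomial series for
$(J+u)^t=J^t(1+J^{-1}u)^t$ shows that $J^t$ depends smoothly on $J$. With
Cramer's rule for $g^{-1}$, this proves the first assertion, hence the second.
Next, by \eqref{hyp},
\begin{equation}\label{zero}
g^{ij}\Rz_{ij}+6=(g^{ij}-\gz^{ij})\Rz_{ij}+\big(R(\gz)+6\big)\in L^2_\delta .
\end{equation}
Each term of \eqref{phi0} and \eqref{phii} is thus a product of smooth maps,
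which by \eqref{prod} is smooth with values in $L^2_\delta$.
\end{proof}

Since $\gamma(\gz)$ is parallel, it also follows that $\n\gamma(g)$ is of type
$a$, and that multiplication by $\gamma(g)$ preserves the spaces $H^k_s$ and
the types $a$ and $b$.

\section{The linearization of $\Ph$ and its adjoint}

We now fix a point of $\F$, and denote by $(h,p)\in H^2_\delta\times
H^1_\delta$ a variation of $(g,\varpi)$. We replace $h$ by the unknown
\[
q^{ij}=G^{ijkl}h_{kl},\qquad\text{so that}\quad
h_{ij}=\big(g_{ik}g_{jl}-\tfrac12g_{ij}g_{kl}\big)q^{kl}/\sqrt g .
\]
This is an automorphism of $H^2_\delta$, and multiplication by $g^{-1}$ is an
automorphism of $L^2_\delta$. Hence $D\Ph$ is onto if and only if the operator
\[
L:H^2_\delta\times H^1_\delta\to L^2_\delta,\qquad
L(q,p)=\big(D\Ph_0(h,p),\ g^{ij}D\Ph_j(h,p)\big)
\]
is onto. These two substitutions remove $g$ from the principal part.

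\begin{proposition}\label{lin}
The operator $L$ has the form
\begin{equation}\label{L}
L(q,p)=\big(\n_i\n_jq^{ij}-\tr q-2\tau\tr p,\ \ 2\n_jp^{ij}\big)
+a\cdot\n q+b\cdot q+a\cdot p .
\end{equation}
\end{proposition}

\begin{proof}
The tensors $g-\gz$, $\n g$, $\n G$ and $\varpi$ are of type $a$, so their
derivatives and their pairwise products are of type $b$. In particular, an
expression $a\cdot\n h+b\cdot h$ is also of the form $a\cdot\n q+b\cdot q$.
The variations of the first three terms of \eqref{phi0} are
\begin{align*}
G^{ijkl}\n_i\n_jh_{kl}+\n^2g*h
 &=\n_i\n_jq^{ij}+a\cdot\n h+b\cdot h,\\
\sqrt g\,\big(\tfrac12(g^{ij}\Rz_{ij}+6)g^{kl}-g^{ik}g^{jl}\Rz_{ij}\big)h_{kl}
 &=2\tr h+b\cdot h=-\tr q+b\cdot h,\\
-2\tau\,(g_{ij}p^{ij}+h_{ij}\varpi^{ij})
 &=-2\tau\tr p+a\cdot p+b\cdot h,
\end{align*}
where the second line uses \eqref{curv} and \eqref{zero}. The variation of the
first term of \eqref{phii} is $2g_{ij}\n_kp^{jk}+b\cdot h$. All the other
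terms are quadratic in $(\n g,\varpi)$, so their variations have the form
$a\cdot\n h+b\cdot h+a\cdot p$.
\end{proof}

Let $S(X)_{ij}=\frac12(\n_iX_j+\n_jX_i)$ be the Killing operator of $\gz$.
Suppose that a pair $\xi=(N,X)\in L^2_{-\delta}$, made of a function and a
$1$-form, is orthogonal to $\im L$ and belongs to $H^2_{\rm loc}$. Testing
against \eqref{L} with $q,p\in C_c^\infty$ and integrating by parts, we find
that it solves the adjoint system
\begin{equation}\label{kid}
\n^2N=N\gz+a\cdot\n\xi+b\cdot\xi,\qquad
S(X)=-\tau N\gz+a\cdot\xi .
\end{equation}

\section{The elliptic operator $F$}

For a function $y$ and a $1$-form $Y$, we define
\[
F(y,Y)=L\big(-y\,\gz,\ \tfrac12(\dv Y)\gz-S(Y)\big).
\]
Clearly $F(H^2_\delta)\subset\im L$. For $p=\frac12(\dv Y)\gz-S(Y)$ we have
$\tr p=\frac12\dv Y$ and $2\n^jp_{ij}=-\Delta Y_i-\Rz_{ij}Y^j$. Thus, by
\eqref{L}, \eqref{curv} and Lemma \ref{compact}, $F$ and its formal adjoint
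$F^\dagger$ are
\begin{align*}
F&=\begin{pmatrix}-\Delta+3&-\tau\dv\\0&-\Delta+2\end{pmatrix}
+a\cdot\n+b,\\
F^\dagger&=\begin{pmatrix}-\Delta+3&0\\ \tau\,d&-\Delta+2\end{pmatrix}
+a\cdot\n+b .
\end{align*}
They are bounded from $H^2_s$ to $L^2_s$ for every $s$, and by density
\begin{equation}\label{green}
\int\langle Fu,v\rangle\,d\mu=\int\langle u,F^\dagger v\rangle\,d\mu
\qquad\text{for all }u,v\in H^2 .
\end{equation}

\begin{proposition}\label{index}
Let $s\in\,]-2,0]$. Then $F(H^2_s)$ is closed and of finite codimension in
$L^2_s$, and every $\xi\in L^2_{-s}$ orthogonal to $F(H^2_s)$ belongs to
$H^2_s$.
\end{proposition}

\begin{proof}
We regard both $F$ and $F^\dagger$ as operators from $H^2_s$ to $L^2_s$, with
the \emph{same} weight. By Lemmas \ref{compact} and \ref{model}, each is a
compact perturbation of a triangular operator with invertible diagonal
entries. Hence both are Fredholm of index zero, which proves the first
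assertion.

Let $W$ and $W^\dagger$ be the subspaces of $L^2_{-s}$ orthogonal to the
ranges of $F$ and $F^\dagger$. Since $s\leq0$, we have
$H^2_s\subset H^2\subset L^2_{-s}$, and \eqref{green} gives
$\ker F^\dagger\subset W$ and $\ker F\subset W^\dagger$. The indices being
zero,
\[
\dim\ker F^\dagger\leq\dim W=\dim\ker F\leq\dim W^\dagger
=\dim\ker F^\dagger .
\]
Therefore $W=\ker F^\dagger\subset H^2_s$.
\end{proof}

\section{Triviality of the adjoint kernel}

The following lemma covers both the behaviour at infinity and the continuation
to the interior. In it, $u$ is a section of a direct sum of tensor bundles.

\begin{lemma}\label{vanish}
Let $\beta=\beta_1+\beta_2$, where $\beta_1\in L^2$ and $\beta_2\in C_0$ are
non-negative functions. If $u\in H^2_{-1}$ satisfies almost everywhere
\begin{equation}\label{ineq}
|\n^2u|\leq2|u|+\tfrac14|\n u|+\beta\,(|u|+|\n u|),
\end{equation}
then $u=0$.
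\end{lemma}

\begin{proof}
The function $E=|u|^2+|\n u|^2$ belongs to $W^{1,1}_{\rm loc}$, and
\begin{equation}\label{dE}
|dE|\leq2|\n u|\,\big(|u|+|\n^2u|\big)\leq\big(\tfrac72+3\beta\big)E .
\end{equation}
By \eqref{collar}, there is $r_1\geq r_0$ such that
$|\partial_rE|\leq(4+4\beta_1)E$ on $\{r\geq r_1\}$. There, $w=e^{4r}E$
satisfies $\partial_rw\geq-4\beta_1w$. Both $w$ and $\beta_1$ are integrable
on $\{r\geq r_1\}$ for the measure $dr\,d\theta$: the first because
$u\in H^2_{-1}$, the second because $e^r\beta_1$ and $e^{-r}$ are square
integrable. So for almost every $\theta$, the function
\[
r\longmapsto w(r,\theta)\,\exp\Big(4\int_{r_1}^r\beta_1(t,\theta)\,dt\Big)
\]
is locally absolutely continuous, non-negative, non-decreasing and integrable
on $[r_1,\infty[$. It must vanish. Hence $E=0$ on $\{r\geq r_1\}$.

For $k\geq1$, the function $f_k=\ln(1+kE)$ thus vanishes near the boundary of
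the compact connected domain $\Omega=\{r\leq r_1+1\}$, and
$|df_k|\leq\frac72+3\beta$ by \eqref{dE}. The ordinary Poincar\'e inequality
on $\Omega$ gives
\[
\int_\Omega\ln(1+kE)\,d\mu\leq c\int_\Omega\big(\tfrac72+3\beta\big)\,d\mu
<\infty,
\]
with $c$ independent of $k$. Letting $k\to\infty$, we get $E=0$ almost
everywhere.
\end{proof}

\begin{theorem}\label{trivial}
Let $\delta\in\,]-2,0]$. If $\xi=(N,X)\in L^2_{-\delta}$ is orthogonal to
$\im L$, then $\xi=0$.
\end{theorem}

\begin{proof}
Set $s=\min(\delta,-1)$. Then $\xi\in L^2_{-s}$, and $\xi$ is orthogonal to
$F(H^2_s)\subset F(H^2_\delta)\subset\im L$. By Proposition \ref{index},
$\xi\in H^2_s\subset H^2_{-1}$. In particular $\xi$ solves \eqref{kid}.

Commuting covariant derivatives gives the classical identity
\[
\n_k\n_jX_i=\Rz_{ijkl}X^l+\n_kS(X)_{ij}+\n_jS(X)_{ik}-\n_iS(X)_{jk},
\]
valid for $X\in H^2_{\rm loc}$ since $\gz$ is smooth. By \eqref{curv}, the
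curvature term equals $\gz_{jk}X_i-\gz_{ik}X_j$, a tensor of norm $2|X|$, up
to a term $b\cdot X$. Differentiating the second equation of \eqref{kid}, we
get $\n S(X)=-\tau\,dN\otimes\gz+a\cdot\n\xi+b\cdot\xi$. As
$|\gz|=\sqrt3\leq2$, we deduce
\begin{align*}
|\n^2N|&\leq2|N|+\beta\,(|\xi|+|\n\xi|),\\
|\n^2X|&\leq2|X|+6|\tau|\,|dN|+\beta\,(|\xi|+|\n\xi|),
\end{align*}
with $\beta$ as in Lemma \ref{vanish}. Choose $\kappa>0$ with
$24|\tau|\kappa\leq1$. By the triangle inequality in $\R^2$, the pair
$u=(N,\kappa X)$ satisfies \eqref{ineq}, with $\beta$ replaced by a constant
multiple. Hence $u=0$.
\end{proof}

\section{The submanifold structure}

We can now state the main result. Its case $\delta\in\,]-2,-1[$ contains the
main theorem of \cite{DF}.

\begin{theorem}\label{main}
Let $(\m,\gz)$ be an asymptotically hyperbolic manifold of dimension $3$. Let
$\tau\in\R$ and $\delta\in\,]-2,0]$, and assume \eqref{hyp}. Then
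$\Ph:\F\to\Ls$ is a smooth submersion. Consequently, for each
$\varepsilon\in\Ls$,
\[
\C(\varepsilon)=\{(g,\pi)\in\F:\ \Ph(g,\pi)=\varepsilon\}
\]
is a smooth Hilbert submanifold of $\F$, with tangent space
$\ker D\Ph(g,\pi)$ at $(g,\pi)$. This applies to the set $\C(0)$ of vacuum
initial data.
\end{theorem}

\begin{proof}
The map $\Ph$ is smooth by Proposition \ref{smooth}. Fix a point of $\F$. The
range of $L$ contains $F(H^2_\delta)$, which is closed and of finite
codimension in $L^2_\delta$ by Proposition \ref{index}. So $\im L$ is closed,
as the inverse image of a subspace of the finite dimensional quotient
$L^2_\delta/F(H^2_\delta)$. It is dense by Theorem \ref{trivial}. Thus $L$ is
onto, and so is $D\Ph$. The kernel of $D\Ph$ is a closed subspace of a Hilbert
space, so it splits, and the implicit function theorem applies.
\end{proof}

\begin{remark}
The submersion property fails for $\delta<-2$. On hyperbolic space, let $N$ be
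the hyperbolic cosine of the distance to a point, so that $\n^2N=N\gz$. At
$(\gz,\piz)$ the remainders in \eqref{L} vanish, and $(N,-\tau\,dN)$ is a
non-zero element of $L^2_{-\delta}$ orthogonal to $\im L$. See
\cite{Gicquaud} for the failure of linearization stability at fast decay
rates.
\end{remark}

\end{document}
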